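\documentclass{amsproc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}
\theoremstyle{plain}
 \newtheorem{thm}{Theorem}
 \newtheorem{prop}{Proposition}
 \newtheorem{lem}{Lemma}
 \newtheorem{cor}{Corollary}
\theoremstyle{definition}
 \newtheorem{dfn}{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}

\title{Existence of singularities of general projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine which multisingularities and which Thom--Boardman singularities occur in general projections of Veronese varieties, in every dimension and degree. Apart from two types, the answer is the same for every smooth variety whose embedding generates $2$-jets at one point. The proof shows that every stable map germ is equivalent to a polynomial map of degree at most two.
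\end{abstract}
\maketitle

\section{Introduction}

Let $X\subset\PP^N$ be a smooth irreducible complex projective variety of dimension $m\geq1$. Let $\pi:X\to\PP^p$ be a general linear projection, with $\ell:=p-m\geq0$. For a finite-dimensional algebra $Q\neq0$, we say that $\pi$ has a \emph{singularity of type $Q$} if $\operatorname{Spec}Q$ is isomorphic to a union of connected components of a fiber. We call $Q$ \emph{admissible} if each local factor has a presentation with at most $\ell$ more relations than generators and, when $\ell=0$, no factor is $\C$. The first condition is necessary for $Q$ to occur, and the second discards unramified points. Put
\[
\tau(Q):=\ell\dim Q+\dim\Der Q .
\]
By a theorem of Mather \cite{Mat73a}, for fixed $Q$ the locus of type $Q$ in $\PP^p$ is either empty or of codimension $\tau(Q)$. Likewise, each Thom--Boardman locus $\Sigma^I(\pi)\subset X$ is either empty or of the expected codimension. The theorem leaves open which alternative holds.

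We settle this existence problem under a hypothesis satisfied by every Veronese re-embedding of degree at least two.

\begin{thm}\label{thm1}
Assume that linear forms generate the $2$-jets of $\OO_X(1)$ at some point of $X$. Fix an admissible algebra $Q$ and a Boardman symbol $I$, and let $\pi:X\to\PP^p$ be a general projection.
\begin{enumerate}
\item[(i)] $\Sigma^I(\pi)$ is nonempty if and only if $\codim\Sigma^I\leq m$.
\item[(ii)] $\pi$ has a singularity of type $Q$ if and only if $\tau(Q)\leq p$, except possibly for the double point ($Q=\C\times\C$, $p=2m$) and the double fold ($Q=(\C[t]/t^2)^2$, $p=m=2$).
\item[(iii)] These two types occur if linear forms generate $3$-jets at some point. They do not occur for $\PP^m$ embedded by $\OO(2)$.
\end{enumerate}
\end{thm}

Very ampleness alone is not enough, since a projection of a hypersurface has corank at most one everywhere.

Most earlier work bounds the singularities of $\pi$ from above. Roberts \cite{Rob75} proves the alternative ``empty or of expected dimension'' in corank one for suitable embeddings, Beheshti and Eisenbud \cite{BE10} bound the complexity of fibers, and Ran \cite{Ran15} treats fibers of embedding dimension two. In the direction of existence, Gaffney and Lazarsfeld \cite{GL80} find points of large local degree when $p=m$. For sufficiently positive embeddings and $p=m+1$, Lazarsfeld \cite[Proposition 7.2.17]{Laz04} finds points of corank $i$ whenever $i(i+1)\leq m$. In fact any given type of small enough codimension is easy to produce when the embedding generates jets of high order, by copying a normal form. However, the order needed for the usual normal forms grows with $m$. To our knowledge, no existence theorem covering all types was known for Veronese varieties of any fixed degree.

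Thom polynomials can decide the question when they are known explicitly, which is the case only in small codimension and for special families \cite{Rim24}. Their Schur positivity \cite{PW07} does not suffice, because the Schur classes of $\pi^*T_{\PP^p}-T_X$ can be negative. For a quadratic self-map of $\PP^3$, its total Chern class is $1+4h+2h^2-4h^3$. One can also lower the degree of a normal form by adding variables, as in \cite{BCW82}, but in Theorem \ref{thm1} the dimension is prescribed. We show that no additional variables are needed.

\begin{thm}\label{thm2}
Let $f:(\C^m,S)\to(\C^p,0)$ be a stable multigerm.
\begin{enumerate}
\item[(i)] If $S$ is one point, then $f$ is equivalent to a germ of a polynomial map $\C^m\to\C^p$ of degree at most two. Here $m$ and $p$ are arbitrary.
\item[(ii)] Assume that $p\geq m$ and that no branch is a local isomorphism. Then $f$ is equivalent to a multigerm of a single polynomial map $\C^m\to\C^p$ of degree at most two if and only if $f$ is not one of the two exceptions in Theorem \ref{thm1}.
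\end{enumerate}
\end{thm}

For example, the Morin singularity $A_k$, $k\geq2$, becomes
\[
(x,h_1,\dots,h_{k-1})\mapsto(xh_1,\ xh_2-h_1,\ \dots,\ xh_{k-1}-h_{k-2},\ x^2-h_{k-1}).
\]

In high dimension singularities have moduli, and one can impose arbitrary algebraic conditions on them. On projective spaces and complete intersections we can treat all such \emph{contact classes} (Definition \ref{dfn3}), and the map need not be general.

\begin{thm}\label{thm3}
Let $X$ be $\PP^m$ or a smooth complete intersection of dimension $m\geq1$, and let $f:X\to\PP^p$ be any morphism given by forms of degree $d\geq2$. For every contact class $\eta$ of codimension at most $m$, the jet of $f$ at some point lies in $\eta$.
\end{thm}

We recall a statement of this kind for $\PP^m$ being proposed as a ``maximal singularity'' conjecture. We associate it with Feh\'er and N\'emethi, but cannot give a reference.

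As an application of Theorem \ref{thm1}, Corollary \ref{cor1} gives the same conclusion on arbitrary smooth varieties for closures of contact orbits and of Thom--Boardman strata.

\section{Preliminaries}

We work over $\C$. A \emph{quadratic map} is a polynomial map of degree at most two.

\begin{dfn}\label{dfn1}
Let $f:(\C^m,a)\to(\C^p,y)$ be a germ, and let $(\OO,\m)$ be the local ring at $a$. Let $I(f)$ be the ideal generated by the components of $f-y$, and set
\[
Q(f)=\OO/I(f),\qquad N(f)=I(f)\OO^p+\sum_i\OO\,\partial_if,\qquad T(f)=\OO^p/N(f).
\]
For a multigerm at a finite set $S\subset f^{-1}(y)$, define $Q(f)$ and $T(f)$ as the products over $S$. Let $\omega_f:\C^p\to T(f)$ send a constant vector to its class.
\end{dfn}

The Jacobian map $Q(f)^m\to Q(f)^p$ has kernel $\Der Q(f)$ and cokernel $T(f)$. Hence $\dim T(f)=\tau(Q(f))$ when $Q(f)$ is finite-dimensional.

We will often eliminate variables. Let $F=(F',F'')$ be a germ in variables $(x,v)$, at a point with $v=0$. Assume that $F''(x,0)\equiv0$ and that $\partial_vF''$ is invertible, and put $g(x)=F'(x,0)$. Then $Q(F)=Q(g)$, and $T(F)\cong T(g)$ by
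\begin{equation}\label{eq:elim}
(w',w'')\mapsto\big(w'-\partial_vF'\,(\partial_vF'')^{-1}w''\big)\big|_{v=0}.
\end{equation}

\begin{dfn}\label{dfn2}\cite{MN20}
Two multigerms are \emph{equivalent} if they differ by coordinate changes in source and target. Two germs $f,f':(\C^m,0)\to(\C^p,0)$ are \emph{contact equivalent} if $f'=U\cdot(f\circ\varphi)$, with $U\in GL_p(\OO)$ and $\varphi$ a coordinate change. A multigerm $f$ is \emph{stable} if every holomorphic family $f_t$ with $f_0=f$ has the form $\psi_t\circ f\circ\varphi_t$, where $\psi_t,\varphi_t$ are holomorphic families of local isomorphisms starting at the identity.
\end{dfn}

Thus a stable multigerm persists in $f_t$, at a nearby set $S(t)$ and with value $y(t)=\psi_t(y)$. Differentiating at $t=0$ gives
\begin{equation}\label{eq:move}
\omega_f(\dot y)=[\dot f]\quad\text{in }T(f).
\end{equation}

\begin{thm}[Mather \cite{Mat68,Mat69}; see also \cite{MN20}]\label{thm4}\leavevmode
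\begin{enumerate}
\item[(i)] Two $k$-jets $(\C^m,0)\to(\C^p,0)$ are contact equivalent if and only if their truncated algebras $Q/\m^{k+1}$ are isomorphic.
\item[(ii)] If $\dim T(f)<\infty$, then for large $k$ the germ $f$ is contact equivalent to every germ with the same $k$-jet.
\item[(iii)] A multigerm $f$ is stable if and only if $\omega_f$ is surjective.
\item[(iv)] Two stable multigerms whose corresponding branches are contact equivalent are equivalent.
\end{enumerate}
\end{thm}

\begin{dfn}\label{dfn3}
Fix $k\geq1$ and let $J(m,p)=(\m/\m^{k+1})^p$. A \emph{contact class} is a nonempty irreducible closed subvariety of $J(m,p)$ that is invariant under contact equivalence.
\end{dfn}

Contact equivalence of jets is the action of a connected algebraic group. Write a jet in $J(m+s,p+s)$ as $F=(F',F'')$ in variables $(x,v)$, where $v$ and $F''$ have $s$ entries. On the open set where $\partial_vF''(0)$ is invertible, solve $F''(x,v(x))=0$ and put
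\[
\rho(F):=F'(x,v(x))\in J(m,p).
\]
The morphism $\rho$ preserves truncated algebras. For fixed $F''$ it is a surjective linear function of $F'$. So it is smooth and surjective, and inverse images of irreducible varieties are irreducible.

We recall some facts from \cite{Boa67,Mat73b}. The \emph{rank} $r$ of an ideal in $\m$ is the dimension of its image in $\m/\m^2$, and its \emph{corank} is $m-r$. Its \emph{critical Jacobian extension} is obtained by adding the Jacobian minors of size $r+1$ of its elements. The \emph{Boardman symbol} $(i_1\geq\dots\geq i_k)$ of $f$ lists the coranks of $I(f)$ and of its successive critical extensions. It depends only on $Q(f)/\m^{k+1}$. The jets with symbol $I$ form a smooth locally closed subvariety $\Sigma^I\subset J(m,p)$ of pure dimension. Its tangent spaces are $\OO$-submodules of $J(m,p)$; this is the property called \emph{modularity} in \cite{Mat73a}.

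\begin{thm}[Mather \cite{Mat73a}; see also \cite{AO92}]\label{thm5}
Fix $Q$ and $I$. For a general projection of a smooth projective variety, the jet extension is transverse to $\Sigma^I$, and every multigerm of type $Q$ is stable.
\end{thm}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}

We first construct quadratic maps with prescribed singularities, and then transfer them to $X$.

Let $M=\C[[x_1,\dots,x_e]]^q$, with basis $\epsilon_1,\dots,\epsilon_q$. A \emph{monomial} of $M$ is an element $x^\alpha\epsilon_j$. A \emph{staircase} is a finite set $B$ of monomials that contains every $\epsilon_j$ and is closed under division by variables. Put $B'=B\setminus\{\epsilon_1,\dots,\epsilon_q\}$. The first lemma is a form of Horner's rule.

\begin{lem}\label{lem1}
Let $B$ be a staircase, and let $g=\sum_{b\in B}q_b(x)\,b$, where the $q_b$ are quadratic forms. Then the germ
\[
G(x,u)=\Big(g(x)-\sum_{b\in B'}u_b\,b(x),\ u\Big),\qquad u\in\C^{B'},
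\]
becomes a quadratic map after a change of source coordinates.
\end{lem}

\begin{proof}
For each $c\in B'$ choose a factorization $c=x_{i(c)}c^-$, so that $c^-\in B$. Introduce variables $h_b$ for $b\in B'$, and set $h_{\epsilon_j}=0$. For $b\in B$ put
\begin{equation}\label{eq:horner}
F_b(x,h)=q_b(x)-h_b+\sum_{c\in B',\ c^-=b}x_{i(c)}h_c .
\end{equation}
In the sum $\sum_{b\in B}F_b\,b$ the terms containing $h$ cancel, so this sum is $g$. The functions $x_i$ and $u_b:=F_b$, $b\in B'$, are coordinates at the origin. In these coordinates the map $(F_b)_{b\in B}$ is $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}(i)]
By the implicit function theorem, $f$ is contact equivalent to $g\times\id$, where $g:(\C^e,0)\to(\C^q,0)$ has zero differential. Put $N=N(g)\subset\m M$ and $\tau=\dim M/N$. Stability and \eqref{eq:elim} give $\tau\leq p$.

Order the monomials by increasing degree, breaking ties lexicographically. The \emph{initial monomial} of an element is the first one that occurs in it. Let $B$ be the set of monomials that are not initial monomials of elements of $N$. Then $B$ is a staircase and a basis of $M/N$. Call a monomial of degree at least two \emph{good} if it is $x_ix_jb$ for some $b\in B$, and \emph{bad} otherwise. We remove the bad monomials from $g$ one at a time, in the manner of complete transversals \cite{BKP97}.

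Let $\mu$ be the first bad monomial in $g$. Writing $\mu=x_ix_j\nu$, we have $\nu\notin B$. So some $w\in\m^2N$ has initial monomial $\mu$, with the same coefficient as in $g$. By the definition of $N$,
\[
w=\xi g,\qquad \xi=\sum_i a_i\partial_i+C,
\]
where the $a_i$ and the entries of the matrix $C$ lie in $\m^2$. The operator $\xi$ strictly raises the order of vanishing. Therefore
\[
\exp(-\xi)g=g-w+\tfrac12\xi w-\cdots
\]
agrees with $g$ before $\mu$ and does not contain $\mu$. By the Leibniz rule, $\exp(-\xi)$ is a formal contact transformation $v\mapsto U\cdot(v\circ\varphi)$. By the chain rule, it carries $N(g)$ onto $N(\exp(-\xi)g)$. It also preserves initial monomials. Hence replacing $g$ by $\exp(-\xi)g$ does not change $B$.

Choose $D$ so large that $\m^{D-1}M\subset N$ and $g$ is contact determined by its $D$-jet. After finitely many steps, $g$ has no bad monomial of degree at most $D$. Truncate it in degree $D$. The result is contact equivalent to the original germ. Truncation changes the generators of $N$ by elements of $\m^DM\subset\m N$, so it does not change $N$, by Nakayama's lemma.

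Now Lemma \ref{lem1} applies. Under \eqref{eq:elim}, the map $\omega_G$ sends the standard basis of $\C^B$ to the basis $B$ of $M/N$. So $G$ is stable, with target dimension $\tau$. The stable germs $f$ and $G\times\id_{p-\tau}$ are both contact equivalent to $g\times\id$. They are equivalent by Theorem \ref{thm4}.
\end{proof}

From now on $\ell\geq0$. A \emph{model} of an admissible algebra $Q$ is a quadratic map $g:\C^{\tau(Q)-\ell}\to\C^{\tau(Q)}$, together with a finite set $S\subset g^{-1}(0)$ at which $g$ is stable of type $Q$. For a model, $\omega_g$ is bijective. The proof above gives a model of every admissible local algebra. Put
\[
A=\C\quad\text{if }\ell>0,\qquad A=\C[t]/t^2\quad\text{if }\ell=0 .
\]
The two exceptions in Theorem \ref{thm1} are the cases $Q=A^2$, $\tau(Q)=p$. For a germ of type $A$, the module $T$ is the cokernel of the differential.

\begin{lem}\label{lem2}
Suppose that $Q\neq A,A^2$ has a model. Then there are a model $(g,S)$ and a homogeneous quadratic map $R:\C^\ell\to\C^{\tau(Q)}$ such that
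\[
\tilde g(x,z):=g(x)+R(z)
\]
has a zero $v_*\notin S\times\{0\}$ at which its differential is invertible.
\end{lem}

\begin{proof}
Let $g:\C^m\to\C^p$ be a model. Every nearby quadratic map becomes a model after we subtract the value $y$ of its multigerm. We use an observation that also underlies Mather's theorem. If $\phi$ is a polynomial with no zero on $S$, it acts invertibly on $T(g)$. By \eqref{eq:move}, the variations $\dot g=\phi w$, $w\in\C^p$, then produce every velocity $\dot y\in\C^p$.

Suppose that $\ell>0$. Since $Q\neq\C$, we have $m\geq1$. The map $g$ is finite near $S$, so its differential is injective at some $x_*\notin S$. Choose an affine function $\phi$ that vanishes at $x_*$ and nowhere on $S$. The maps $g+\phi^2w$ have the same $1$-jet at $x_*$, while their values $y$ fill an open set. So we can change the model to arrange that $g(x_*)\notin\im dg_{x_*}$. Complete $g(x_*)$ by $w_2,\dots,w_\ell$ to a basis of a complement of this image. Then take
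\[
R(z)=z_1\big(-z_1g(x_*)+z_2w_2+\dots+z_\ell w_\ell\big),\qquad v_*=(x_*,1,0,\dots,0).
\]

Suppose that $\ell=0$. We claim that $\dim Q<2^m$. By B\'ezout's theorem, each local factor satisfies $\dim Q_i\leq2^{\tau(Q_i)}$. If the staircase of $Q_i$ has $B'=\emptyset$, then $N=\m M$. The linear parts of $N$ span a space of dimension at most $e$, so $e^2\leq e$ and $Q_i=A$. If $B'\neq\emptyset$, the quadrics \eqref{eq:horner} have a common zero at infinity, with $x=0$. The inequality is then strict, by the refined B\'ezout theorem \cite[\S12.3]{Ful98}. Since $m=\sum\tau(Q_i)$, with all terms positive, and $Q\neq A,A^2$, the claim follows.

Every fiber of a general quadratic self-map of $\C^m$ has length $2^m$. So for general $g$ near the model there is a point $b\in g^{-1}(y(g))\setminus S(g)$. On a suitable open set of such maps we can choose $b$ holomorphically in $g$. Fix one of them, and choose an affine function $\phi$ that vanishes at $b$ and nowhere on $S$. Differentiating $g(b(g))=y(g)$ in the direction $\phi w$ gives $dg_b(\dot b)=\dot y$. Since $\dot y$ is arbitrary, $dg_b$ is invertible. Take the model $g-y$ and $v_*=b$.
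\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}(ii)]
We first show that every admissible $Q\neq A^2$ has a model. Let $Q_1$ satisfy the hypothesis of Lemma \ref{lem2}, and take $g,S,\tilde g,v_*$ from that lemma. Let $Q_2$ be admissible and local, with a model $h:(\C^{n},0)\to(\C^{n+\ell},0)$. Choose an affine function $\lambda(x,z)$ that vanishes at $v_*$ and nowhere on $S\times\{0\}$. For a general linear map $\Lambda:\C^n\times\C^\ell\to\C^{n+\ell}$, consider the quadratic map
\[
F(x,z,u)=\big(\tilde g(x,z),\ h(u)+\lambda(x,z)\Lambda(u,z)\big).
\]

The second block vanishes on $u=z=0$. At each point $(a,0,0)$ with $a\in S$, its derivative in $(u,z)$ is invertible. The derivative of the first block in $(u,z)$ vanishes along $u=z=0$. By \eqref{eq:elim}, the multigerm at these points has type $Q_1$, and $\omega_F(w_1,w_2)=\omega_g(w_1)$ there.

At $(v_*,0)$ we use the first block to eliminate $(x,z)-v_*$. What remains is $h$. So this germ has type $Q_2$, and $\omega_F(0,w_2)=\omega_h(w_2)$ there. At all these points together, $\omega_F$ is block triangular with bijective diagonal blocks. Thus $F$ is a model of $Q_1\times Q_2$.

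By induction, it is enough to add a model of $A^3$ to the local models. Read indices modulo $3$. For $\ell=0$, take the map on $\C^3$ with components
\[
F_i=x_{i+1}x_{i+2}+(1-x_1-x_2-x_3)^2 .
\]
For $\ell>0$, take the map on $\{x_1+x_2+x_3=1\}\times\C^{\ell-1}\times\C^{\ell-1}$ with blocks
\[
F_i=(x_{i+1}x_{i+2},\ x_{i+1}z'+x_{i+2}z'')\in\C^\ell .
\]
At the point where $x_i=1$ and all other coordinates vanish, the germ has type $A$. The image of its differential is the subspace on which the $i$th block is zero. So these three points give a stable multigerm.

Now let $f$ be stable of type $Q\neq A^2$. Then $\tau(Q)\leq p$, and $f$ is equivalent to the product of a model with an identity map, by Theorem \ref{thm4}.

Next let $Q=A^2$ and $p>\tau(Q)$. For $\ell>0$ consider $(x^2,xu,u)$ with $u\in\C^\ell$, and for $\ell=0$ consider $(x^4+ux^2+vx,u,v)$. These stable germs have target dimension $\tau(A^2)+1$. They have stable multigerms of type $A^2$ arbitrarily near the origin, at $(\pm a,0)$ and at $(\pm a,-2a^2,0)$ respectively. So this case follows from part (i).

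Finally let $Q=A^2$ and $p=\tau(Q)$. Suppose that a quadratic map $F$ has a multigerm of this type at $\{a,b\}$, with value $0$. Then
\[
F(a+t(b-a))=t(t-1)w
\]
for some vector $w$, and $w\neq0$ because $a$ is isolated in its fiber. Both $dF_a$ and $dF_b$ have $w$ in their image. So $\omega_F:\C^p\to\coker dF_a\oplus\coker dF_b$ is not injective. Its target has dimension $p$, so the multigerm is not stable.
\end{proof}

\begin{prop}\label{prop1}
If $\Sigma^I\subset J(m,p)$ has codimension $c\leq m$, there is a quadratic map $\C^m\to\C^p$ whose jet extension meets $\Sigma^I$ transversally at the origin.
\end{prop}

\begin{proof}
Let $I=(i_1,\dots,i_k)$. We may assume that $e:=i_1>0$. For $1\leq s\leq e$ put $a_s=1+\#\{j:i_j\geq s\}$, and let
\[
g=(x_1^{a_1},\dots,x_e^{a_e},0,\dots,0)\in M,\qquad q=e+\ell .
\]
The $j$th critical extension of $I(g)$ is generated by the $x_s^{\max(a_s-j,1)}$. Since $i_j=\#\{s:a_s>j\}$, the symbol of $g$ is $I$. Let $E\subset\m M$ be the inverse image of the tangent space to $\Sigma^I\subset J(e,q)$ at $g$. It is a submodule, and it has codimension $c$ in $\m M$ because $\rho$ is smooth. By contact invariance, it contains $I(g)M$ and every $\m\,\partial_sg$.

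The diagonal changes of source and target coordinates that fix $g$ form a torus $H$, which preserves $E$. Two distinct monomials with the same weight both lie in $I(g)M$. So $E$ is a monomial submodule.

We claim that $x_s^{a_s-1}\epsilon_s\notin E$. Let $H_s\subset H$ be the subtorus that fixes $x_s$. In a jet fixed by $H_s$, the $s$th component is a polynomial $P(x_s)$. The $r$th component is $x_r^{a_r}P_r(x_s)$ for $r\leq e$, $r\neq s$, and the others are zero. Near $g$, the computation above shows that such a jet has symbol $I$ only if $x_s^{a_s}$ divides $P$. The fixed locus of a torus on a smooth variety is smooth, and its tangent space is the fixed part of the tangent space. Since $x_s^{a_s-1}\epsilon_s$ is fixed by $H_s$, the claim follows.

Let $B$ be the staircase of monomials outside the submodule $E':=E+\sum_s\C\,\partial_sg$. By the claim, $B'$ and the $\partial_sg$ together form a basis of $\m M/E$. Moreover $\m E'\subset E$, so the claim gives $x_s^{a_s-2}\epsilon_s\in B$. Thus Lemma \ref{lem1} applies, and the source of $G$ has dimension $e+|B'|=c$.

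Compose the jet extension of $G$ with $\rho$. The derivative of the composite at the origin has image spanned by $B'$ and the $\partial_sg$. So the composite is transverse to $\Sigma^I$. Since $\rho$ is smooth and preserves symbols, the jet extension of $G$ is transverse to $\Sigma^I$ as well. Take the quadratic form of $G$ given by Lemma \ref{lem1}, times $\id_{m-c}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
The inequalities are necessary by Theorems \ref{thm4}(iii) and \ref{thm5}.

For existence, let $V$ be any base point free space of sections of a line bundle that generates $d$-jets at $x_0\in X$. Let $F:\C^m\to\C^p$ be a polynomial map of degree at most $d$. Assume that $F$ has a stable multigerm of type $Q$, or a point where its jet extension meets $\Sigma^I$ transversally. We show that the morphism defined by a general element of $V^{p+1}$ has this singularity.

Choose $s_0\in V$ with $s_0(x_0)\neq0$, and local coordinates $z$ centered at $x_0$. Let $F^{(j)}$ be the homogeneous part of $F$ of degree $j$. Choose $\sigma_j\in(s_0^{-1}V)^p$ with $d$-jet $F^{(j)}$, and put $f_t=\sum_{j=0}^dt^{-j}\sigma_j$. Then $f_t(tz)$ extends holomorphically to $t=0$, where it equals $F(z)$. Stable multigerms and transverse intersections persist in holomorphic families. Hence, for small $t\neq0$, the map defined by $(s_0,s_0f_t)\in V^{p+1}$ has the singularity, again stably or transversally. So do the maps defined by all nearby tuples.

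The base point free tuples form a dense Zariski open subset of $V^{p+1}$, since $p\geq m$. Those whose morphism has the singularity form a constructible subset, by Theorem \ref{thm4}(i),(ii) and Chevalley's theorem. This subset contains a nonempty Euclidean open set, so it contains a dense Zariski open set.

Taking $d=2$, part (i) follows from Proposition \ref{prop1}. Part (ii) follows from the quadratic maps constructed in the proof of Theorem \ref{thm2}. For the first assertion of (iii), take $d=3$. The map
\[
(x,z)\mapsto\big(x^2-1,\ x^3-x,\ (1+x)z,\ (1-x)z\big),\qquad z\in\C^{m-1},
\]
has a stable double point at $(\pm1,0)$. The map
\[
(x,z)\mapsto\big(x^2(x-1)+z^2,\ x(x-1)^2+z^2\big)
\]
has a stable double fold at $(0,0)$ and $(1,0)$.

Finally, let $\pi:\PP^m\to\PP^p$ be given by quadrics, with $\pi(a)=\pi(b)=(1:0:\dots:0)$ and $a\neq b$. On the line through $a$ and $b$, the last $p$ quadrics are constant multiples of one binary quadric with simple zeros at $a$ and $b$. They are not all zero, since $\pi$ is finite. So the images of $d\pi_a$ and $d\pi_b$ share a nonzero vector. As before, this rules out a stable multigerm of either exceptional type. By Theorem \ref{thm5}, a general projection has no multigerm of these types.
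\end{proof}

Passing from general maps to special ones gives the following consequence.

\begin{cor}\label{cor1}
Let $X$ be a smooth irreducible projective variety of dimension $m$. Let $f:X\to\PP^p$, $p\geq m$, be a morphism such that the global sections of $f^*\OO(1)$ generate $2$-jets at some point. Let $\eta$ be the closure of a Thom--Boardman stratum, or of the contact orbit of a finite germ in a jet space of large order. If $\codim\eta\leq m$, then the jet of $f$ at some point lies in $\eta$.
\end{cor}

\begin{proof}
The case $\codim\eta=0$ is trivial. The contact orbit with algebra $Q$ has codimension $\tau(Q)-\ell$. Put $V=H^0(X,f^*\OO(1))$. By the preceding proof, the conclusion holds for a general base point free tuple in $V^{p+1}$. Since $X$ is projective and $\eta$ is closed, the base point free tuples for which it holds form a closed subset. So it holds for all of them.
\end{proof}

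\section{Proof of Theorem \ref{thm3}}

We deduce Theorem \ref{thm3} from a local statement, proved by induction on the corank. Let $W_r\subset J(r,r+\ell)$ be the space of jets with zero differential.

\begin{prop}\label{prop2}
Every contact class $\zeta\subset J(n,n+\ell)$ of codimension $c\leq n$ contains $W_n$.
\end{prop}

We use the equivariant class, or multidegree, of an invariant cycle in a representation of a torus \cite{EG98}, \cite[Chapter 8]{MS05}. It is a homogeneous polynomial whose degree is the codimension of the cycle. It is preserved by equivariant flat specialization and by equivariant smooth pull-back. If a one-parameter subgroup has only positive weights, the class of a nonzero effective cycle is nonzero. The cancellation property used below is analogous to the one in the Thom--Damon--Ronga theorem on Thom polynomials \cite{Rim24}.

\begin{proof}[Proof of Proposition \ref{prop2}]
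For $r\leq n$, the set
\[
\zeta_r=\{G\in W_r\mid G\times\id_{n-r}\in\zeta\}
\]
is closed and contact invariant. Let $c_r$ be its codimension in $W_r$, and let $r_0$ be the corank of a general element of $\zeta$. The linear maps of corank $r$ form one orbit, of codimension $r(r+\ell)$. The jets with linear part $0\times\id_{n-r}$ map smoothly onto $W_r$ under $\rho$, and among them $\zeta$ is the inverse image of $\zeta_r$. Hence
\[
c_{r_0}=c-r_0(r_0+\ell)\leq n-r_0 .
\]
It therefore suffices to prove that $c_{r+1}\leq\max(c_r-1,0)$ for $r_0\leq r<n$.

Let $Z$ be a component of $\zeta_r$ of codimension $c_r$. It is contact invariant and contains $0$. Index the target coordinates of $W_{r+1}$ by $1-\ell,\dots,r+1$. Let $L=x_{r+1}\epsilon_{r+1}$, and let $\rho$ eliminate $x_{r+1}$. The morphism
\[
\theta:W_{r+1}\to W_r,\qquad\theta(G)=\rho(G+L),
\]
is smooth and surjective. So $Y=\theta^{-1}(Z)$ has pure codimension $c_r$, and it contains $0$.

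Let $\lambda_s$ multiply the last component by $s$, and let $Y_0$ be the flat limit of $\lambda_sY$ as $s\to0$. It contains $0$ and has pure codimension $c_r$. For $G\in Y$ and $s\neq0$, the jet $\lambda_sG+sL$ has the same truncated algebra as $\theta(G)$. So its product with $\id_{n-r-1}$ lies in $\zeta$. Since $\zeta$ is closed, $Y_0$ is supported in $\zeta_{r+1}$. This proves $c_{r+1}\leq c_r$.

Suppose that $c_{r+1}=c_r>0$. Then each component of $Y_0$ is a component of $\zeta_{r+1}$, so it is invariant under $GL_{r+1}\times GL_{r+1+\ell}$. Let $H=(\C^*)^{r+1}$, with basic characters $t_1,\dots,t_{r+1}$, act so that $x^\alpha\epsilon_j$ has weight
\[
\sum_i\alpha_it_i-t_j,\qquad\text{where }t_j:=0\text{ for }j\leq0 .
\]
Let $P(t_1,\dots,t_{r+1})$ be the equivariant class of the cycle $Y_0$. It is symmetric, because simultaneous permutations of the source and target coordinates preserve each component of $Y_0$.

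The torus $H$ fixes $L$ and commutes with $\lambda_s$. The morphism $\theta$ is equivariant when the last factor of $H$ acts trivially on $W_r$. So $P$ is also the class of $Y$, which is pulled back from the class of $Z$ and does not involve $t_{r+1}$. By symmetry $P$ is constant. It is homogeneous of degree $c_r>0$, so $P=0$.

On the other hand, the diagonal $\C^*\subset H$ acts on $W_{r+1}$ with weights $|\alpha|-1$ and $|\alpha|$, where $|\alpha|\geq2$. These are positive, so $P\neq0$. This contradiction completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
The morphism $f$ is finite, so $\ell\geq0$. Replacing the ambient space by the linear span of $X$, we may assume that $X\subset\PP^N$ is defined by forms $g_1,\dots,g_{N-m}$ of degree at least two. Let $f=(f_0:\dots:f_p)$, put $n=N+1$, and consider
\[
F=(f_0,\dots,f_p,g_1,\dots,g_{N-m}):\C^n\to\C^{n+\ell}.
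\]
Let $c=\codim\eta$, and let $\zeta\subset J(n,n+\ell)$ be the closure of $\rho^{-1}(\eta)$. It is irreducible of codimension $c$. By Theorem \ref{thm4}(i), an orbit that meets $\rho^{-1}(\eta)$ meets it in a nonempty open subset. Orbits are irreducible, so $\zeta$ is a contact class.

Let $\Gamma\subset\C^n$ be the set of points $x$ at which the jet of $F-F(x)$ lies in $\zeta$. It is the inverse image of a subvariety of codimension $c$ in an affine space, so its components have codimension at most $c$. Since $dF_0=0$, Proposition \ref{prop2} gives $0\in\Gamma$. Therefore
\[
\dim\big(\Gamma\cap\{g_1=\dots=g_{N-m}=0\}\big)\geq m+1-c\geq1 .
\]

Choose a point $x\neq0$ in this intersection, say with $f_0(x)\neq0$. The hypersurface $\{f_0=f_0(x)\}$ in the affine cone over $X$ is \'etale over $X$. In it, the fiber of $F$ through $x$ is the inverse image of the fiber of $f$ through $[x]$. So the germs of $F$ at $x$ and of $f$ at $[x]$ have the same algebra.

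Let $j$ be the jet of $f$ at $[x]$. By Theorem \ref{thm4}(i), $j\times\id_{n-m}$ lies in $\zeta$. It also lies in the domain of $\rho$, where $\zeta$ coincides with $\rho^{-1}(\eta)$. Hence $j\in\eta$.
\end{proof}

\end{document}
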